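\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact In-Plane Exponent of the Spin-Wave Jastrow Wavefunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one dimension, the variational wavefunction of Franji\'c and Sorella has a logarithmic Jastrow potential of strength $\gamma$. Numerical fits for $S=1/2$ suggested that its in-plane correlations decay as $r^{-2\gamma/\pi}$. We prove decay as $r^{-\gamma/\pi S}$ for {\em every half-odd spin and every $\gamma>0$}, with upper and lower bounds that differ by a constant factor. No restriction to the liquid phase is needed. The same exponent holds for any spin when the filling is irrational or has an even denominator. For integer spin at zero magnetization the decay is never exponential. For a natural choice of the potential, the exponent is then $\gamma/\pi S$ at weak coupling and asymptotically twice as large at strong coupling, which proves a phase transition. Finally, in two or more dimensions the wavefunction has a condensate at every density.
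\end{abstract}
\maketitle

Jastrow wavefunctions are widely used for quantum magnets because they can describe algebraic correlations with very few parameters. Franji\'c and Sorella \cite{fs} fixed the Jastrow factor by matching it to spin-wave theory. On a chain this gives a logarithmic potential. From fits at two values of its strength $\gamma$, they inferred the in-plane exponent $\mu_x=2\gamma/\pi$ for $S=1/2$. For $S=1$ they saw a phase transition and left open whether the strong coupling phase has a finite correlation length.

Here we prove their law for $\mu_x$, extend it to all couplings, all half-odd spins and almost all fillings, and exclude a finite correlation length. The mechanism is simple. A spin flip acts on the Jastrow gas as an external charge $1/2$. Sliding a segment of the chain by $k$ sites, at filling $\rho$, carries a charge $k\rho$ modulo $1$ from one end to the other at a bounded cost in energy. The flip is therefore screened at any coupling when $k\rho$ is half-odd.

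We work on a ring of $L$ sites, with $|x|$ the distance from $x$ to $0$. Let $n_x=S+S^z_x\in\{0,\dots,2S\}$, and fix $N=\sum_xn_x=\rho L$, with $\kappa\le\rho\le2S-\kappa$ for some $\kappa>0$. The state of Ref.~\cite{fs} is the projection on this sector of $\exp(S^{-1}\sum_qg_qS^z_qS^z_{-q})|F\rangle$, where $|F\rangle$ is polarized along the $x$ axis and $g_q\simeq-\gamma/|q|$ at small $q$. Its amplitudes are
\begin{equation}\label{psi}
\psi(n)=w(n)^{1/2}e^{-E(n-\rho)/2},\qquad
w(n)=\prod_x\binom{2S}{n_x},\qquad
E(\zeta)=\frac12\sum_{x,y}V(x-y)\zeta_x\zeta_y ,
\end{equation}
where $V$ is even and $\hat V(q)=-4g_q/S$. All charge distributions $\zeta$ below are neutral, so a constant in $V$ has no effect. Our reference potential is
\begin{equation}\label{G}
G(x)=\frac1L\sum_{q\ne0}\frac{\pi e^{iqx}}{2|\sin(q/2)|},\qquad
G(x)-G(x+1)=\frac\pi L\cot\frac{\pi(x+1/2)}{L},
\end{equation}
and we allow any $V$ of the form
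\begin{equation}\label{class}
V=\beta G+U,\qquad |U(x+1)-U(x)|\le \frac{C_0}{(1+|x|)^{3}},\qquad \beta=\frac{4\gamma}{\pi S}>0 .
\end{equation}
Adjusting the constant in $U$, we may assume that $\sum_x|U(x)|$ is bounded uniformly in $L$.

This class contains the spin-wave potential of the nearest neighbor $xxz$ chain with anisotropy $|\Delta|<1$. In that case $2g_q=1-\sqrt{(1+\Delta\cos q)/(1-\cos q)}$ and $\gamma=\sqrt{(1+\Delta)/2}$. Thus $\hat U(q)=-2/S+|\sin(q/2)|f(q)$ with $f$ analytic and periodic. The Fourier coefficients of $|\sin(q/2)|$ are proportional to $(x^2-1/4)^{-1}$, and (\ref{class}) follows.

By the midpoint rule, the class also contains $V(x)=-\beta\ln[(L/\pi)|\sin(\pi x/L)|]$ with $V(0)=0$. For $S=1/2$ this is the state $\prod_{i<j}|\sin[\pi(x_i-x_j)/L]|^{\beta/2}$ of hard core bosons, studied in Refs.~\cite{mele,ns,cs}.

Let $c(r)=\langle S^+_0S^-_r\rangle$ in the normalized state. From now on $C$ denotes positive constants that may depend on $S,\beta,C_0,\kappa$ and the integer $k$ below, but not on $L$, $N$ or $r$. Our main result is the following.

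{\em For every $S$, every potential (\ref{class}) and every integer $k$, let $\epsilon$ be the distance from $k\rho$ to $\mathbb Z+\frac12$. Then, for $1\le r\le L/2$,}
\begin{equation}\label{main}
C^{-1}r^{-\beta/4-\beta\epsilon^2}\le c(r)\le C\,r^{-\beta/4+\beta\epsilon^2}.
\end{equation}

For half-odd $S$ at zero magnetization, $\rho=S$ and $k=1$ gives $\epsilon=0$. Hence
\begin{equation}\label{half}
C^{-1}r^{-\gamma/\pi S}\le c(r)\le C\,r^{-\gamma/\pi S}\qquad\text{for all }\gamma>0 .
\end{equation}
More generally, let $\rho=P/Q$ in lowest terms. If $Q$ is even, (\ref{half}) holds for any spin, with $k=Q/2$. If $Q$ is odd, we can reach $\epsilon=1/(2Q)$, which confines the exponent between $(\beta/4)(1\mp Q^{-2})$. If $\rho$ tends to an irrational number as $L\to\infty$, we can make $\epsilon$ arbitrarily small, so $\ln c(r)/\ln r\to-\beta/4$. The role of $k\rho$ modulo $1$ recalls the condition of Oshikawa, Yamanaka and Affleck for magnetization plateaus \cite{oya}.

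To our knowledge, the exponent had been derived on the lattice only at solvable points, notably the $XY$ chain at $\beta=2$ \cite{mccoy} and the Haldane-Shastry chain at $\beta=4$ \cite{hs}. At other couplings it rested on numerical work and Luttinger liquid arguments \cite{mele,fs}. Cirac and Sierra \cite{cs} took it over from the continuum gas for $\beta\le4$. Narayan and Shastry \cite{ns} predict that the half-filled gas freezes at $\beta=8$. Equation (\ref{half}) shows that {\em the in-plane exponent is unaffected by any such transition}. It also measures the error of the spin-wave choice of $\gamma$: for $S=1/2$ and $\Delta=0$ that choice gives $\mu_x=\sqrt2/\pi$, while the true ground state has $\mu_x=1/2$.

The proof of (\ref{main}) uses two elementary facts. First, put
\[
J(x)=\sum_{j\in\mathbb Z}\frac1{(x+jL)^2-1/4},\qquad
(\Lambda f)_x=\sum_{y\ne x}J(x-y)(f_x-f_y).
\]
Then $|x|^{-2}\le J(x)\le C|x|^{-2}$ for $x\neq0$. The operator $\Lambda$ has symbol $2\pi|\sin(q/2)|$, so $\Lambda(G*\zeta)=\pi^2\zeta$. Second, a neutral $\zeta$ is the gradient of a height function, $\zeta_x=h_x-h_{x-1}$. Summation by parts gives a sum over unordered pairs,
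\begin{equation}\label{height}
E(\zeta)=\frac12\sum_{\{x,y\}}K(x-y)(h_x-h_y)^2,\qquad K(x)=V(x+1)-2V(x)+V(x-1).
\end{equation}
For $V=\beta G$ we have $K=\beta J$ away from $0$. In general, (\ref{class}) gives $|K(x)|\le C|x|^{-2}$ and $|K(x+1)-K(x)|\le C|x|^{-3}$ away from $0$.

Let $\delta$ be the dipole with charge $+1$ at $0$ and $-1$ at $r$. Its height function is the indicator $\chi$ of the arc $[0,r)$, and
\begin{equation}\label{dipole}
E(\delta)=V(0)-V(r)=\beta\ln r+O(1).
\end{equation}
Since $E$ is quadratic,
\begin{equation}\label{par}
\tfrac12E(\zeta+t\delta)+\tfrac12E(\zeta-t\delta)=E(\zeta)+t^2E(\delta).
\end{equation}
Define
\[
Z_\eta=\sum_nw(n)e^{-E(n-\rho+\eta\delta)},\qquad
Z'=\sum_n(2S-n_0)\,n_r\,w(n)e^{-E(n-\rho+\delta/2)} .
\]
The matrix element of $S^+_0S^-_r$ from $n$ to $n+\delta$, multiplied by $[w(n)w(n+\delta)]^{1/2}$, equals $(2S-n_0)n_rw(n)$. So (\ref{par}) with $t=1/2$ gives the identity
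\begin{equation}\label{id}
c(r)=e^{-E(\delta)/4}\,Z'/Z_0 .
\end{equation}
The first factor is the desired power law. It remains to compare $Z'$ with $Z_0$.

We first bound the charge that can accumulate near $0$ and $r$. For $|\eta|\le1$, sample $n$ with the weights of $Z_\eta$, and let $h$ be the height function of $\zeta=n-\rho+\eta\delta$. {\em There is a constant $C_1$, independent of $\eta$, such that with probability at least $3/4$,}
\begin{equation}\label{good}
|h_x-h_z|\le C_1\ln^2(2+|x-z|)\qquad\text{for all }x\text{ and for }z=0,r .
\end{equation}
We call such configurations good. The proof combines the move of one particle with a maximum principle, a combination used by Thoma for continuum Coulomb gases \cite{thoma}.

Fix $z$, and put $a=1+2/\beta$ and $b_x=a\ln(R_1+|x-z|)$. Since $|b_x-b_y|\le a\ln(1+|x-y|/R_1)$, we have
\[
|(\Lambda b)_x|\le Ca\sum_{j\ge1}j^{-2}\ln(1+j/R_1),
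\]
which tends to $0$ as $R_1\to\infty$. Fix an integer $R_1\ge2$ with $1/R_1+\max|\Lambda b|/\pi^2<\kappa$. We may assume $L>R_1$, since otherwise (\ref{good}) is trivial. Let $\tilde\delta$ be the average of $R_1$ consecutive translates of $\delta$, so that $|\tilde\delta_x|\le1/R_1$. Put $\tilde\zeta=n-\rho+\eta\tilde\delta$ and $\Phi=G*\tilde\zeta$. The increments of $G$ are bounded and $U$ is summable, so $V*\zeta=\beta\Phi+O(1)$ at every site.

Let $x$ be a maximum of $\Phi-b$ and $y$ a minimum of $\Phi+b$. Since $J>0$, we have $\pi^2\tilde\zeta_x\ge(\Lambda b)_x$ and $\pi^2\tilde\zeta_y\le-(\Lambda b)_y$. By the choice of $R_1$ this forces $n_x>0$ and $n_y<2S$. Let $M=\Phi_x-\Phi_y-b_x-b_y$. If $M\ge t>0$, then $x\ne y$, and we can move a particle from $x$ to $y$. Using $\ln|x-y|\le(b_x+b_y)/a$, the change in energy is
\begin{align*}
(V*\zeta)_y-(V*\zeta)_x+V(0)-V(x-y)
&\le C-\beta(M+b_x+b_y)+\beta(b_x+b_y)/a\\
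&\le C-\beta t-2\ln(R_1+|x-z|)-2\ln(R_1+|y-z|).
\end{align*}
For given $x,y$ the move is injective and changes $w$ by a bounded factor. Summing over $x$ and $y$ gives ${\rm Prob}(M\ge t)\le Ce^{-\beta t}$. Fix $t$ so that this is at most $1/8$.

When $M<t$, we have $|\Phi_u-\Phi_v|\le t+b_u+b_v$ for all $u,v$. Let $I$ be an arc of $\ell$ sites that starts or ends at, or next to, $z$. At most $2\min(j,\ell)$ pairs $u\in I$, $v\notin I$ are at distance $j$. Therefore
\[
\pi^2\Big|\sum_{u\in I}\tilde\zeta_u\Big|
=\Big|\sum_{u\in I,\,v\notin I}J(u-v)(\Phi_u-\Phi_v)\Big|
\le C\sum_{j\ge1}\frac{\min(j,\ell)}{j^2}\ln(2+\ell+j)\le C\ln^2(2+\ell).
\]
Replacing $\tilde\zeta$ by $\zeta$ changes the charge of $I$ by a bounded amount. Applying this to $z=0$ and $z=r$ proves (\ref{good}).

We now slide the chain. Let $|\eta|,|\eta'|\le1$ with $\eta'-\eta-k\rho\in\mathbb Z$. {\em There is a constant $R$ such that, for $4R\le r\le L/2$, each good $n$ can be mapped to a configuration $n'$ with the same $N$, with $n'_0=0$ and $n'_r=2S$, and with}
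\begin{equation}\label{slide}
|E(\zeta'+t\delta)-E(\zeta+t\delta)|\le C\qquad(|t|\le1),
\end{equation}
{\em where $\zeta=n-\rho+\eta\delta$ and $\zeta'=n'-\rho+\eta'\delta$. The map is at most $C$-to-one and changes $w$ by a bounded factor.} This map is a discrete relative of the changes of variables used for continuum gases \cite{ls}.

Take $R>2|k|$. Set $n'_x=n_x$ for $r+R<x<L-R$, and $n'_x=n_{x-k}$ for $R<x<r-R$. It remains to fill the windows $[-R,R]$ and $[r-R,r+R]$. We require their $\zeta'$-charges to equal the $\zeta$-charges of $[-R,R-k]$ and $[r-R-k,r+R]$, respectively. The windows must then contain
\[
\sum_{x=-R}^{R-k}n_x+(k\rho+\eta-\eta')
\qquad\text{and}\qquad
\sum_{x=r-R-k}^{r+R}n_x-(k\rho+\eta-\eta')
\]
particles. These numbers are integers by hypothesis, and they preserve $N$. By (\ref{good}), each differs from $(2R+1)\rho$ by at most $1+2C_1\ln^2(2+2R)$. For a large fixed $R$ they therefore lie between $2S$ and $4SR$, and we can fill the windows with $n'_0=0$ and $n'_r=2S$. Only a bounded number of occupation numbers have been discarded or created, which gives the claims on multiplicity and on $w$.

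To prove (\ref{slide}), let $u$ and $u'$ be the height functions of $\zeta+t\delta$ and $\zeta'+t\delta$. With a suitable additive constant, the construction gives
\[
u'_x=u_x\ \text{ on }\ {\cal O}=[r+R,L-R-1],\qquad
u'_x=u_{x-k}\ \text{ on }\ {\cal I}=[R,r-R-1].
\]
Increments are bounded, so $u'-u$ is bounded everywhere. Hence $u$ and $u'$ both satisfy (\ref{good}) with a larger constant.

Now compare the two sums (\ref{height}). Pairs inside $\cal O$ cancel. Pairs inside $\cal I$ for $u'$ cancel against pairs inside ${\cal I}-k$ for $u$. In either sum, the sites outside these two arcs are bounded in number and lie within $2R$ of $0$ or $r$. Pairs containing such a site contribute at most $C\sum_jj^{-2}\ln^4(2+j)$, which is finite.

There remain the pairs $x\in{\cal I}-k$, $y\in\cal O$. If their distance is $j$, the shortest arc between them contains $0$ or $r$. So there are at most $2j$ such pairs, and each has $(u_x-u_y)^2\le C\ln^4(2+j)$. Their total contribution to the difference is at most
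\[
\sum_{x,y}|K(x+k-y)-K(x-y)|\,(u_x-u_y)^2\le C\sum_{j\ge1}j\cdot j^{-3}\ln^4(2+j)\le C .
\]
This proves (\ref{slide}).

We can now derive (\ref{main}) for $r\ge4R$. One of the numbers $\frac12\pm\epsilon$ lies in $k\rho+\mathbb Z$, and the other in $-k\rho+\mathbb Z$. Apply (\ref{slide}) with $\eta=\frac12\pm\epsilon$, $\eta'=t=0$, and a slide by $k$ or $-k$ as needed. Good configurations carry at least $3/4$ of the weight, so $Z_{1/2\pm\epsilon}\le CZ_0$. By (\ref{par}) and the Cauchy-Schwarz inequality,
\[
Z'\le4S^2Z_{1/2}\le4S^2e^{\epsilon^2E(\delta)}\big(Z_{1/2+\epsilon}Z_{1/2-\epsilon}\big)^{1/2}\le Ce^{\epsilon^2E(\delta)}Z_0 .
\]

For the lower bound take $\eta=0$, choose $\eta'\in k\rho+\mathbb Z$ with $|\eta'-\frac12|=\epsilon$, and put $t=\frac12-\eta'$. Then $\zeta'+t\delta=n'-\rho+\delta/2$, and $n'$ gives a nonzero term of $Z'$. By (\ref{slide}), its energy differs by at most $C$ from
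\[
E(\zeta+t\delta)=E(\zeta)+t\,[(V*\zeta)_0-(V*\zeta)_r]+\epsilon^2E(\delta).
\]
The reflection $x\to r-x$ preserves the weights of $Z_0$ and reverses the sign of the middle term. So with probability at least $1/4$ the configuration is good and that term is nonpositive. Hence $Z'\ge C^{-1}e^{-\epsilon^2E(\delta)}Z_0$. Together with (\ref{dipole}) and (\ref{id}), the two bounds give (\ref{main}).

For $r<4R$ the upper bound is trivial. For the lower bound take $\eta=0$ and refill a single large window around $0$ and $r$, keeping its number of particles and setting $n'_0=0$, $n'_r=2S$. This is possible for good configurations, as above. Only a bounded number of heights of $\zeta'+\delta/2$ differ from those of $\zeta$, and by bounded amounts. So the energy changes by at most $C$, and $Z'\ge Z_0/C$. If the ring is too short to hold this window, then $L$ is bounded. In that case $Z_0\le C$, and $Z'$ contains a term of size at least $1/C$ because $0<N<2SL$. The proof of (\ref{main}) is complete.

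We turn to integer spin at zero magnetization, where $k\rho$ is always an integer. Equation (\ref{main}) with $\epsilon=1/2$ still gives $c(r)\ge r^{-\beta/2}/C$. Thus {\em no potential in the class (\ref{class}) has a finite correlation length}, however large $\gamma$ is. This answers the question of Ref.~\cite{fs} for this class. It is consistent with the numerical description of the Haldane phase by a Jastrow state in Ref.~\cite{picc}, which uses a more singular potential, $\hat V\sim1/q^2$.

More can be said for the potential $V=\beta G$. {\em Let $S$ and $\rho=S$ be integers and $V=\beta G$. Then, for $1\le r\le L/2$,}
\begin{align}
C^{-1}r^{-\beta/2}\le c(r)&\le Cr^{-\beta/4}&&\text{for all }\beta>0,\label{inta}\\
c(r)&\ge C^{-1}r^{-\beta/4}&&\text{for }\beta<\beta_0(S),\label{intb}\\
c(r)&\le Cr^{-\theta\beta}&&\text{for any }\theta<\tfrac12\text{ and }\beta>\beta_1(\theta),\label{intc}
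\end{align}
{\em where $\beta_0>0$ and $\beta_1<\infty$.} The exponent is exactly $\beta/4$ on an interval, and its ratio to $\beta$ tends to $1/2$ at strong coupling. It therefore cannot be analytic in $\beta$, in contrast with (\ref{half}). This is a transition of the Kane-Fisher type \cite{kf}, as proposed in Ref.~\cite{fs}. For the related discrete Gaussian chain, whose charges are unbounded, the corresponding phases were studied in Refs.~\cite{kh,fz,garban}.

Both (\ref{intb}) and (\ref{intc}) will follow from a percolation estimate. It is a diluted, finite-volume form of the Newman-Schulman theorem \cite{newman}, and our proof adapts the overlapping blocks of Duminil-Copin, Garban and Tassion \cite{dgt}. Take an interval of integers and delete a random set $D$ of sites, with ${\rm Prob}(W\subset D)\le p^{|W|}$ for all sets $W$. Given $D$, open the bonds between the remaining sites independently, with probabilities $1-e^{-A/(x-y)^2}$. {\em For every $\varepsilon>0$, if $p$ is small enough and $A$ is large enough, the endpoints of the interval are connected with probability at least $1-\varepsilon$, whatever its length.}

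Put $\vartheta(\ell)=\min(1,\,0.9+\ell^{-1/10})$. Call an interval of $\ell$ sites dense if its own bonds form a cluster with at least $\vartheta(\ell)\ell$ sites. Fix a large $\ell_1$. Given $D$, an interval with $\ell\le\ell_1$ fails to be entirely connected with probability at most $\ell e^{-A}+\sum_x1_D(x)$, the sum running over its sites.

For $\ell>\ell_1$, call its subintervals of length $m=\lceil\ell^{3/4}\rceil$ blocks. Suppose that no two disjoint blocks both fail to be dense. Then all failing blocks lie in one subinterval $X$ of length $2m$. The large clusters of two dense blocks shifted by one site must meet. So each side of $X$ has a cluster, made of its own bonds, that contains at least $\vartheta(m)m$ sites of every block on that side. If one side is shorter than $\ell^{7/8}$, or if the two clusters are joined, we obtain a cluster of size at least
\[
\vartheta(m)(\ell-\ell^{7/8}-3m)\ge\vartheta(\ell)\ell .
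\]
The inequality holds for large $\ell_1$, because $\ell^{-3/40}$ dominates both $\ell^{-1/10}$ and $\ell^{-1/8}$.

For a given $X$ with two long sides, the bonds across $X$ are independent of the two clusters. With $T=\lfloor\ell^{7/8}/m\rfloor$, the probability that none of them joins the clusters is at most
\[
\exp\Big[-0.81A\sum_{i,j=1}^T(i+j+2)^{-2}\Big]\le\ell^{-A/20}.
\]
There are at most $\ell$ choices of $X$. So for $A\ge160$, the failure probability given $D$ is at most $\ell^{-7}$ plus the sum, over pairs of disjoint blocks, of the products of their failure probabilities.

Iterating this bound gives a polynomial in the variables $1_D(x)$ with nonnegative coefficients. It is multilinear, because the blocks in each product are disjoint. Its expectation is thus at most its value $f(\ell)$ when every variable is set to $p$. We have $f(\ell)=\ell(e^{-A}+p)$ for $\ell\le\ell_1$, and $f(\ell)\le\ell^{-7}+\ell^2f(m)^2$ beyond. If $e^{-A}+p\le\ell_1^{-7}$, induction gives $f(\ell)\le\ell^{-6}$ for all $\ell$.

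Finally, consider the initial segments of lengths $\ell_1,2\ell_1,4\ell_1,\dots$, followed by the whole interval. Except with probability $O(\ell_1^{-6})$, the first is entirely connected and all are dense. Their large clusters then meet successively, so the left endpoint belongs to the large cluster of the whole interval. The same holds for the right endpoint. Intervals shorter than $\ell_1$ were treated at the outset. Taking $\ell_1$ large proves the estimate.

We apply it through an Ising embedding, in the manner of Wolff \cite{wolff}. Consider real variables $u_x$ with pair weights $e^{-K_{xy}(u_x-u_y)^2/2}$, $K_{xy}\ge0$, possibly multiplied by nonincreasing functions of $|u_x-u_y|$. Suppose that the single-site measures are symmetric about a level $\lambda$, except that one variable $u_o$ is constrained to lie below $\lambda$. Given all $t_x=|u_x-\lambda|$, the signs of $u_x-\lambda$ form an Ising ferromagnet with the spin at $o$ fixed and with couplings at least $K_{xy}t_xt_y$. In its random-cluster representation, connected spins agree. Moreover, the bonds dominate independent bonds whose probabilities are the hyperbolic tangents of the couplings \cite{grimmett}. Since $\tanh s\ge1-e^{-s}$,
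\begin{equation}\label{embed}
{\rm Prob}(u_x>\lambda\mid t)\le{\rm Prob}(x\text{ is not connected to }o),
\end{equation}
where on the right the bonds are independent, with probabilities $1-e^{-K_{xy}t_xt_y}$.

For (\ref{inta}) and (\ref{intb}) we use the sine-Gordon representation \cite{frsp}. In $Z'$, write $\tau=n-S+\delta/2$. The charges $\tau_0$ and $\tau_r$ are half-odd and have weights $2S\binom{2S-1}{S-1/2+\tau}$. The other charges are integers and have weights $\binom{2S}{S+\tau}$. Let $\phi$ be the Gaussian field with covariance $\beta G$, plus an independent constant uniform in $[0,2\pi)$, and denote its average by a bar. When $\sum_x\tau_x$ is an integer, the average of $e^{i\sum_x\tau_x\phi_x}$ is $e^{-E(\tau)}$ for neutral $\tau$ and zero otherwise. With $v_x=\cos(\phi_x/2)$, the binomial theorem gives
\begin{equation}\label{sg}
\frac{Z'}{Z_0}=\frac{S^2}{Y(\emptyset)}\;\overline{(v_0v_r)^{2S-1}\prod_{x\ne0,r}v_x^{2S}},\qquad
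Y(W)=\overline{\prod_{x\notin W}v_x^{2S}} .
\end{equation}
For integer $S$ the factors $v_x^{2S}$ are nonnegative. Expand $Y(\emptyset)$ in charges and keep only the terms with no charge on $W$. This gives
\[
Y(\emptyset)\ge p_0^{|W|}Y(W),\qquad p_0=4^{-S}\binom{2S}{S}.
\]
Hence $Z'/Z_0\le S^2Y(\{0,r\})/Y(\emptyset)\le S^2/p_0^2$, which completes (\ref{inta}).

Let $\nu$ be the probability measure obtained by taking the absolute value of the integrand in (\ref{sg}). Its normalizing constant is at least $Y(\emptyset)$. The integrand is invariant under a common shift by $2\pi$, so we may take $\phi_0\in(-\pi,\pi)$ and the other $\phi_x$ real, with Gaussian couplings $K_{xy}=J(x-y)/(\pi^2\beta)$. Let $D$ be the set of sites where $\phi_x$ is within $s$ of $\pi+2\pi\mathbb Z$. There $|v_x|\le s/2$, so for $s<1$ and nonempty $W$,
\[
\nu(W\subset D)\le(s/2)^{|W|}\,\frac{Y(W\cup\{0,r\})}{Y(\emptyset)}\le\Big(\frac{s}{2p_0^3}\Big)^{|W|}.
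\]

Now use (\ref{embed}) with $o=0$ and $\lambda=\pi$. The set $D$ is determined by the $t_x$, and $t_x\ge s$ outside $D$. The percolation estimate therefore applies on $[0,r]$, with $p=s/(2p_0^3)$ and $A=s^2/(\pi^2\beta)$. Choosing first $s$ and then $\beta$ small, we get $\nu(\phi_r>\pi)\le1/8$. By symmetry $\nu(\phi_r<-\pi)\le1/8$. Thus $v_0v_r>0$ with probability at least $3/4$, and $Z'/Z_0\ge S^2/2$. This proves (\ref{intb}).

For (\ref{intc}), sample $\tau$ with the weights of $Z'$, and write $\langle\cdot\rangle'$ for the average. Its heights can be taken half-odd on the arc $I=[0,r)$ and integer on the complementary arc. The Gaussian couplings are $\beta J$, and the binomial weights are nonincreasing functions of $|h_x-h_{x-1}|$. Let $o$ and $x$ lie in the same arc. Fix the additive constant by fixing $h_o$, and let $\pi_j$ be the probability that $h_x-h_o=j$.

For $j\ge1$, reflection about $\lambda=h_o+j-\frac12$ preserves the allowed heights on both arcs. On the arc of $o$, every $t_y$ is at least $1/2$. Use (\ref{embed}) on the event $t_x=1/2$, and the percolation estimate between $o$ and $x$ with $D$ empty and $A=\beta/4$. For large $\beta$ we obtain $\pi_j\le\varepsilon(\pi_{j-1}+\pi_j)$. Negative $j$ are treated in the same way. For $\varepsilon\le1/4$ it follows that
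\[
\langle|h_x-h_o|\rangle'\le2\sum_{j\ge1}j\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^j\le6\varepsilon .
\]

Choose $o\in I$ and $o'\notin I$, and let $\sigma$ be the sign of the half-odd number $h_o-h_{o'}$. The heights $h-\sigma\chi/2$ describe a configuration of $Z_0$. This map is at most two-to-one and changes the binomial weights by a bounded factor. By (\ref{height}), it lowers the energy by
\[
\Omega=\frac\beta2\sum_{x\in I,\,y\notin I}J(x-y)\Big[\sigma(h_x-h_y)-\frac14\Big].
\]
Here $\sigma(h_x-h_y)\ge\frac12-|h_x-h_o|-|h_y-h_{o'}|$, and $E(\delta)=\frac\beta2\sum_{x\in I,y\notin I}J(x-y)$. Thus $\langle\Omega\rangle'\ge(\frac14-12\varepsilon)E(\delta)$. Jensen's inequality gives
\[
Z_0\ge C^{-1}Z'\langle e^{\Omega}\rangle'\ge C^{-1}Z'e^{(1/4-12\varepsilon)E(\delta)},
\]
and (\ref{intc}) follows from (\ref{id}).

The last application is to two or more dimensions, where Ref.~\cite{fs} used the wavefunction for hard core bosons at arbitrary density. Consider (\ref{psi}) on a periodic lattice with $L$ sites. Normalize $\sum_xV(x)=0$, and suppose that $\hat V(q)\ge-v$ for some $v\ge0$. {\em Then, for every $S$ and every $0<\rho<2S$,}
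\begin{equation}\label{bec}
\frac1{L^2}\sum_{x,y}\langle S^+_xS^-_y\rangle\ge\rho(2S-\rho)\,e^{-V(0)/2-Sv}.
\end{equation}
For a potential with $\hat V(q)\le C/|q|$, such as the spin-wave potential, $V(0)=L^{-1}\sum_{q\ne0}\hat V(q)$ is bounded above on cubic tori in $d\ge2$. The state therefore has a condensate at every density. This is a lattice analogue of Reatto's result for continuum Jastrow states \cite{reatto}.

To prove (\ref{bec}), put $\Phi=V*(n-\rho)$ and $\Gamma_{xy}=\Phi_x-\Phi_y+V(0)-V(x-y)$. The average of $(2S-n_x)n_ye^{-\Gamma_{xy}/2}$ in $|\psi|^2$ equals $\langle S^+_xS^-_y\rangle$ for $x\ne y$, and is at most $\langle S^+_xS^-_x\rangle$ for $x=y$. In every configuration, the weights $(2S-n_x)n_y$ add up to ${\cal W}=L^2\rho(2S-\rho)$, and
\[
\sum_{x,y}(2S-n_x)n_y\Gamma_{xy}={\cal W}V(0)-2(2SL-1)E(n-\rho)\le{\cal W}\,[V(0)+2Sv].
\]
The last step uses $2E\ge-v\sum_x(n_x-\rho)^2\ge-vL\rho(2S-\rho)$. Jensen's inequality with these weights gives (\ref{bec}).

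In summary, the in-plane exponent of the one-dimensional wavefunction is $\gamma/\pi S$ at every coupling for half-odd spin, while for integer spin it is always finite and can undergo a transition. These statements concern the variational state, not the exact ground state. We have not determined the longitudinal exponent $\mu_z$ or the position of the integer spin transition. The spin-wave potential at exactly $\Delta=1$ is not covered, because it has a second cusp at $q=\pi$ that violates (\ref{class}); the isotropic Haldane-Shastry state is covered.

\begin{thebibliography}{99}
\bibitem{fs} F. Franji\'c and S. Sorella, arXiv:cond-mat/9601070.
\bibitem{mele} C. S. Hellberg and E. J. Mele, Phys. Rev. Lett. {\bf 67}, 2080 (1991).
\bibitem{ns} O. Narayan and B. S. Shastry, {\em The 2-d Coulomb gas on a 1-d lattice}, arXiv:cond-mat/9812067.
\bibitem{cs} J. I. Cirac and G. Sierra, Phys. Rev. B {\bf 81}, 104431 (2010). Their parameter is $\alpha=\beta/8$.
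\bibitem{oya} M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. {\bf 78}, 1984 (1997).
\bibitem{mccoy} B. M. McCoy, Phys. Rev. {\bf 173}, 531 (1968).
\bibitem{hs} F. Gebhard and D. Vollhardt, Phys. Rev. Lett. {\bf 59}, 1472 (1987); F. D. M. Haldane, {\em ibid.} {\bf 60}, 635 (1988); B. S. Shastry, {\em ibid.} {\bf 60}, 639 (1988).
\bibitem{thoma} E. Thoma, {\em A maximum principle for the Coulomb gas}, arXiv:2501.02733.
\bibitem{ls} T. Lebl\'e and S. Serfaty, Geom. Funct. Anal. {\bf 28}, 443 (2018).
\bibitem{picc} D. Piccioni {\em et al.}, {\em A Jastrow wave function for the spin-1 Heisenberg chain}, arXiv:2305.14162.
\bibitem{kf} C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. {\bf 68}, 1220 (1992).
\bibitem{kh} K. H. Kjaer and H. J. Hilhorst, J. Stat. Phys. {\bf 28}, 621 (1982).
\bibitem{fz} J. Fr\"ohlich and B. Zegarli\'nski, J. Stat. Phys. {\bf 63}, 455 (1991).
\bibitem{garban} C. Garban, arXiv:2312.04536.
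\bibitem{newman} C. M. Newman and L. S. Schulman, Commun. Math. Phys. {\bf 104}, 547 (1986).
\bibitem{dgt} H. Duminil-Copin, C. Garban and V. Tassion, {\em Long-range models in 1D revisited}, arXiv:2011.04642.
\bibitem{wolff} U. Wolff, Phys. Rev. Lett. {\bf 62}, 361 (1989).
\bibitem{grimmett} G. Grimmett, {\em The Random-Cluster Model} (Springer, Berlin, 2006), Chaps. 1 and 3.
\bibitem{frsp} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{reatto} L. Reatto, Phys. Rev. {\bf 183}, 334 (1969).
\end{thebibliography}

\end{document}
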